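# Near-Optimal Privacy Accounting via Tempering

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic algorithm that approximates the privacy curve of the $k$-fold self-composition of an arbitrary mechanism in time $\widetilde O\big((1+\varepsilon_{\rm up})\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}}\big)$. Here $\varepsilon_{\rm up}$ bounds the privacy parameter of the composed mechanism, $\varepsilon_{\rm err}$ is the error in $\varepsilon$, and the dependence on $k$ is polylogarithmic. Ghazi et al. (2022) obtained polylogarithmic dependence on $k$ for a restricted class of mechanisms, with linear dependence on $1/\varepsilon_{\rm err}$. We prove a lower bound that matches ours up to logarithmic factors when $\varepsilon_{\rm up}$ is polylogarithmic. If $\delta$ may also be off by a factor $e^{\varepsilon_{\rm err}}$, the factor $1+\varepsilon_{\rm up}$ disappears, and the bounds match for $\varepsilon_{\rm up}$ up to about $1/\varepsilon_{\rm err}$. Composing $k$ different mechanisms costs a further factor of $k$, which is necessary for deterministic algorithms.

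## 1. Introduction

Systems that use differential privacy (DP) typically run many private computations on the same data, and must account for the total privacy cost.

**Definition 1.1** (DP; Dwork et al., 2006). A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal M(D)\in U]\le e^{\varepsilon}\Pr[\mathcal M(D')\in U]+\delta$ for all neighboring datasets $D,D'$ and all events $U$.

The best $\delta$ as a function of $\varepsilon$ is the *privacy curve*. Computing the curve $\delta_S$ of a composition $S$ exactly is #P-hard (Murtagh & Vadhan, 2016). One therefore asks for a function $\widetilde\delta$ such that, for all $t\ge0$,
$$\delta_S(t+\varepsilon_{\rm err})-\delta_{\rm err}\le\widetilde\delta(t)\le\delta_S(t-\varepsilon_{\rm err})+\delta_{\rm err}.$$
We call this *strict* accuracy. *Relaxed* accuracy, of the kind used by Murtagh and Vadhan, multiplies $\delta_S$ by $e^{-\varepsilon_{\rm err}}$ on the left and by $e^{\varepsilon_{\rm err}}$ on the right.

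**Privacy Loss Distribution (PLD).** Composition convolves privacy loss distributions (Sommer et al., 2019), which suggests using the FFT (Koskela et al., 2020). Gopi et al. (2021) achieved strict accuracy for self-composition in time $\widetilde O(\varepsilon_{\rm up}\sqrt k/\varepsilon_{\rm err})$. Ghazi et al. (2022) coarsen the grid as the composition proceeds, and obtain time $\widetilde O(\varepsilon_{\rm ED}/\varepsilon_{\rm err})$, where
$$\varepsilon_{\rm ED}=\max_{1\le i\le\log_2k}\ \sqrt{k/2^i}\cdot\varepsilon_{2^i},$$
and $\varepsilon_m$ is the privacy parameter of $m$ copies at $\delta=\varepsilon_{\rm err}\delta_{\rm err}/k^{O(1)}$.

The last term of this maximum is essentially $\varepsilon_{\rm up}$, but the others can be much larger. For example, run $1$-DP randomized response with probability $1/k$, and otherwise output nothing. Then $\varepsilon_{\rm up}=\widetilde O(1)$ while $\varepsilon_{\rm ED}=\Omega(\sqrt k)$. For general mechanisms, the best bound thus remained of order $\sqrt k/\varepsilon_{\rm err}$.

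**Our Contributions.** For arbitrary mechanisms, we

- obtain (Theorem 4.1) strict accuracy for self-composition in time
$$\widetilde O\Big((1+\varepsilon_{\rm up})\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}}\Big)$$
when $\varepsilon_{\rm up}\le1/\varepsilon_{\rm err}$, and relaxed accuracy in time $\widetilde O(\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}})$ for all $\varepsilon_{\rm up}$. The algorithm queries the CDFs of both privacy loss random variables.
- replace (Theorem 4.5) $\varepsilon_{\rm ED}$ by $\varepsilon_{\rm up}$ in the theorem of Ghazi et al., keeping its coupling guarantee and its input model. This also covers strict accuracy for $\varepsilon_{\rm up}>1/\varepsilon_{\rm err}$.
- prove (Theorem 5.1) lower bounds for polynomially small $\delta_{\rm err}$. Up to logarithmic factors, our relaxed bound is optimal for $\varepsilon_{\rm up}\le1/\varepsilon_{\rm err}$, and our strict bound is within a factor $\sqrt{1+\varepsilon_{\rm up}}$ of optimal. We do not close this last gap, but relate it to $(\max,+)$-convolution.

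For $k$ different mechanisms, the upper bounds and the deterministic lower bounds are multiplied by $k$.

**Algorithm Overview.** Earlier analyses couple the true and the computed privacy loss to within $\varepsilon_{\rm err}$. This can force about $\varepsilon_{\rm up}/\varepsilon_{\rm err}$ support points. The curve is convex in $e^t$, so far fewer points suffice to describe it. Exploiting this raises two difficulties.

The first is to keep $k$ errors from accumulating. We measure error against *tempering*, which shrinks all privacy losses by a factor $1-\theta$ and renormalizes. Tempering each factor of a product is the same as tempering the product once. Hence a whole level of a composition tree costs a single tempering, and $\theta$ can be nearly independent of $k$.

The second is to convolve two distributions with $n$ irregularly placed atoms, to error $1/n^2$ in the curve, in time $\widetilde O(n)$. We convolve on a coarse grid and add corrections from finer grids. A correction matters only where the coarse convolution is heavy, and we compute it there by hashing. The coarse convolution also certifies which hash functions are good, so no randomness is needed.

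**Related Work.** We use the connect-the-dots discretization of Doroshenko et al. (2022). Feldman & Shenfeld (2026) apply it on nested grids to the different problem of random allocation. They prove a running time nearly linear in the inverse accuracy, and observe square-root behavior experimentally.

Inverse-square error from merging outcomes is known in channel quantization (Kartowsky & Tal, 2019). Feng et al. (2024) merge likelihood ratios to approximate the total variation distance of products. Grouping by the magnitude of tail sums is related to the sum-approximation of Feng & Jin (2024). Hashing modulo primes, including deterministically chosen ones, is standard in sparse convolution (Chan & Lewenstein, 2015; Bringmann et al., 2021). Tempering is an exponential tilt; Alghamdi et al. (2023) use tilts for asymptotic estimates of the curve.

## 2. Preliminaries

We assume $0<\delta_{\rm err}\le\varepsilon_{\rm err}\le1$. The notation $\widetilde O$ hides factors polylogarithmic in its argument and in $k$, $1+\varepsilon_{\rm up}$ and $1/\delta_{\rm err}$. As in earlier analyses, real arithmetic is exact and has unit cost.

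### 2.1. Privacy Loss Random Variables

A *pair* $A=(P_A,Q_A)$ consists of two finite measures on one space, with total masses $p(A)$ and $q(A)$. The *loss* of an outcome is $x=\log(dQ_A/dP_A)\in[-\infty,\infty]$. If $p(A)=q(A)=1$, we call $A$ a *probability pair*. Its losses under $P_A$ and $Q_A$ are then the *privacy loss random variables* (PRVs) $X$ and $Y$. For $t\in\mathbb R$, let
$$\delta_A(t)=\sup_U\{Q_A(U)-e^tP_A(U)\}=\int(1-e^{t-x})_+\,dQ_A .$$
The supremum is attained at the *threshold set* $\{x>t\}$. A *finite* pair is a list of atoms, each with two masses. We freely split an atom into proportional copies.

Curves add under disjoint unions. Losses add in the product pair $A\otimes B$, so
$$\delta_{A\otimes B}(t)=\int\delta_A(t-x)\,dQ_B(x).\tag{1}$$
The *dual* of $A$ is $A^*=(Q_A,P_A)$. For a probability pair, taking complements gives
$$\delta_{A^*}(t)=1-e^t+e^t\delta_A(-t).\tag{2}$$
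Write $A\preceq B$ if the two pairs have the same total masses and $\delta_A\le\delta_B$ on $\mathbb R$. This order is preserved by products and duals. Merging outcomes, or dropping a factor from a product of probability pairs, moves down in the order.

**Lemma 2.1.** *Suppose probability pairs satisfy $\delta_{B_i}(t)\ge\delta_{A_i}(t+s)-\alpha g(t)$ for all $t$ and all $i\le m$. Assume either that $g=1$, or that $g(t)=e^t$ and $s=0$. Then $\delta_{\otimes B_i}(t)\ge\delta_{\otimes A_i}(t+ms)-m\alpha g(t)$.*

*Proof.* Replace one factor at a time, using (1) and $\int e^{-x}dQ\le1$. ∎

**The problem.** The input consists of probability pairs $A_1,\dots,A_k$, and $S=A_1\otimes\dots\otimes A_k$. If each $A_i$ dominates a mechanism, then $S$ dominates their adaptive composition (Zhu et al., 2022, Theorem 10).

A *query* $(i,t)$ returns $P_{A_i}(x\le t)$ and $Q_{A_i}(x\le t)$ at unit cost. Equivalently, it returns the CDF of $Y_i$ and $\delta_{A_i}(t)$. Both have closed forms for the Laplace and subsampled Gaussian mechanisms.

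As in earlier work, we are given an upper bound $\varepsilon_{\rm up}\ge\varepsilon_{\rm err}$ on the final privacy parameter:
$$\max\{\delta_S(\varepsilon_{\rm up}),\delta_{S^*}(\varepsilon_{\rm up})\}\le\delta_0:=\frac{\varepsilon_{\rm err}\delta_{\rm err}}{400k}.\tag{3}$$
Put $L=2\varepsilon_{\rm up}$, and let $\zeta$ be the largest power of two not exceeding $\delta_{\rm err}/(100k)$.

**Lemma 2.2** (cf. Gopi et al., 2021). *If $A\preceq S$, then each of $\{x\ge L\}$ and $\{x\le-L\}$ has mass at most $\zeta$ under both $P_A$ and $Q_A$.*

*Proof.* We have $P_A(x\ge L)\le Q_A(x\ge L)\le\delta_0/(1-e^{-\varepsilon_{\rm err}})\le2\delta_0/\varepsilon_{\rm err}\le\zeta$. The same argument applies to $A^*$. ∎

### 2.2. Tempering

Fix $\theta\in(0,1)$ with $\theta L\le1/4$.

**Definition 2.3.** The *tempering* of a probability pair $A$, whose measures are not mutually singular, is $TA=(Z\cdot P_A,\,Q_A)$, where $Z=e^{\theta x}/\mathbb E_{P_A}[e^{\theta x}]$.

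**Lemma 2.4** (Properties of Tempering).

1. *$T(A\otimes B)=TA\otimes TB$. The supremum defining $\delta_{TA}(t)$ is attained at a threshold set of $A$.*
2. *If $A\preceq S$ and $\rho=2\theta L+2\zeta$, then for all $t$,*
$$\delta_{TA}(t)\ge\delta_A(t+\rho)-\zeta,\qquad\delta_{(TA)^*}(t)\ge e^{-\rho}\delta_{A^*}(t+\rho)-\zeta.$$
3. *If $U=\{x>s\}$ and $x,x'$ are independent losses under $P_A$, then*
$$P_{TA}(U)-P_A(U)\ge\tfrac\theta2\,\mathbb E\big[(x-x')\mathbf 1\{x>s\ge x'\ge-2L\}\big].$$

*Proof.* (1) The weight $Z$ is multiplicative, and the loss of $TA$ is $(1-\theta)x$ plus a constant.

(2) The normalizer is at most $1$ by Jensen's inequality, and at least $(1-\zeta)e^{-\theta L}$ by Lemma 2.2. Thus $Z\le e^\rho$ on $\{x\le L\}$ and $Z\ge e^{-\rho}$ on $\{x\ge-L\}$. Evaluate the two suprema at $\{t+\rho<x\le L\}$ and $\{-L\le x<-t-\rho\}$, respectively. In each case the omitted tail costs at most $\zeta$.

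(3) Let $Z'$ be the weight at $x'$. The left side is $\mathbb E[(Z-Z')\mathbf 1\{x>s\}]$, which by symmetry equals $\mathbb E[(Z-Z')\mathbf 1\{x>s\ge x'\}]$. This integrand is nonnegative. When $x>x'\ge-2L$, convexity gives $Z-Z'\ge\theta(x-x')e^{-2\theta L}\ge\theta(x-x')/2$. ∎

### 2.3. Discretization Procedures

Call $B$ an *$\alpha$-approximation* of $A$ if $B\preceq A$ and $\delta_B(t)\ge\delta_A(t)-\alpha\,p(A)e^t$ for all $t$. The parameters $\alpha$ add under successive approximations and, by (1), under products. The *width* of a pair is the length of the smallest interval containing its losses.

**Lemma 2.5** (Merging). *Let $A$ have width $\ell$.*

1. *Merging $A$ into one atom lowers $\delta_A(t)$ by at most $\min\{1,\ell\}\cdot\min\{q(A),e^tp(A)\}$. There is no change unless $A$ has losses strictly on both sides of $t$.*
2. *If $A$ is finite, $\ell<\infty$ and $\kappa\in(0,1]$, then $A$ has a $\kappa\ell$-approximation with $O(\kappa^{-1/2})$ atoms. Given the sorted atoms and their prefix sums, it can be found with $O(\kappa^{-1/2})$ binary searches.*

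*Proof.* The merged curve is $(q(A)-e^tp(A))_+$. The decrease is therefore the smaller of $\int(1-e^{t-x})_+dQ_A$ and $e^t\int(1-e^{x-t})_+dP_A$, which proves part 1.

For part 2, let $n=\lceil\kappa^{-1/2}\rceil$. Divide the sorted atoms into at most $2n$ consecutive groups of width at most $\ell/n$ and $P$-mass at most $p(A)/n$. Merge each group. At any $t$, at most one group contributes an error, and this error is at most $\ell\,p(A)e^t/n^2$. ∎

For a finite pair with finite losses, the *connect-the-dots* discretization $A[h]$ splits each atom between its two neighbors in $h\mathbb Z$, preserving both masses (Doroshenko et al., 2022). The two masses determine the split, so $A[h/2][h]=A[h]$. Merging undoes the split. Hence, by Lemma 2.5(1), the curves agree on $h\mathbb Z$, and on each open grid cell $I$,
$$0\le\delta_{A[h]}(t)-\delta_A(t)\le h\,e^tP_A(x\in I).\tag{4}$$

## 3. Sparse Convolution Algorithm

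Our basic subroutine, $\mathsf{Convolve}$, approximates a product of two finite pairs. We need a version in which the losses are divided into windows, and the error in each window is relative to that window's mass.

**Theorem 3.1.** *Let $A^0,\dots,A^{M-1}$ and $B^0,\dots,B^{M-1}$ be finite pairs with $N$ atoms in total. Suppose the losses of $A^i$ lie in $s_A+[iw,(i+1)w]$ and those of $B^j$ lie in $s_B+[jw,(j+1)w]$. Let $C^z=\bigsqcup_{i+j=z}A^i\otimes B^j$. For any $\kappa\in(0,1]$, one can deterministically compute $\kappa w$-approximations of all the $C^z$ in time $\widetilde O(N+M\kappa^{-1/2})$.*

### 3.1. Analysis

Rescaling $Q$ translates the losses and preserves $\alpha$-approximation. We may therefore translate every $A^i$ and $B^j$ to $[0,w]$, which translates $C^z$ to $[0,2w]$. We ignore indices $z$ with $C^z$ empty.

**Telescoping over meshes.** Let $n=2^R$, to be chosen later, and let $h_r=w/(n2^r)$ for $0\le r\le R$. Put $A^i_r=A^i[h_r]$, $B^j_r=B^j[h_r]$ and $C^z_r=\bigsqcup_{i+j=z}A^i_r\otimes B^j_r$. Define
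$$f^z(t)=e^{-t}\delta_{C^z}(t)/p(C^z),$$
and define $f^z_r$ from $C^z_r$ in the same way. These functions are convex and piecewise linear in $\lambda=e^{-t}$. By (1) and (4), $|f^z_R-f^z|\le2h_R=2w/n^2$.

One two-dimensional FFT gives all the $C_0^z$, and hence all the $f^z_0$, in time $\widetilde O(N+Mn)$. It remains to estimate the corrections $D^z_r=f^z_{r-1}-f^z_r$ for $1\le r\le R$. Each vanishes outside $[0,2w]$ and is linear in $\lambda$ between consecutive points of $h_r\mathbb Z$. So it suffices to estimate it on that grid.

**Bounding the corrections.** Fix $r$ and put $b=2^r$. On $h_r\mathbb Z$, let
$$u^i(t)=e^{-t}\big(\delta_{A^i_{r-1}}(t)-\delta_{A^i_r}(t)\big),$$
and define $v^j$ from $B^j$ likewise. By (4), $0\le u^i(t)\le2h_rP_{A^i_r}(x=t)$, and similarly for $v^j$. These vectors have $O(N)$ nonzero entries in total, each determined by one atom. By (1),
$$p(C^z)\,D^z_r=\sum_{i+j=z}\big(u^i*P_{B^j_{r-1}}+P_{A^i_r}*v^j\big).\tag{5}$$

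For $y\in\{0,\dots,2n\}$, let $H^z(y)$ be the fraction of the $P$-mass of $C^z_0$ with loss in $[(y-2)h_0,(y+2)h_0]$. Set $H^z(y)=0$ for other $y$. Then $\sum_yH^z(y)\le5$. Discretizing to mesh $h_0$ moves each of the two coordinates by less than $h_0$. So (5) gives
$$0\le D^z_r(t)\le4h_rH^z(y)\quad\text{for grid points }t\in[yh_0,(y+1)h_0).\tag{6}$$

Call the cell $(z,y)$ *heavy* if $H^z(y)>b/n$. On the other cells we estimate $D^z_r$ by $0$, with error at most $4h_rb/n=4w/n^2$. Each $z$ has at most $5n/b$ heavy cells, and they contain at most $5n$ grid points.

**Choosing the moduli.** Index the grid points by integers. For a prime $m$, reduce these indices modulo $mb$, leave the window indices unreduced, and evaluate (5) by a two-dimensional FFT. By (6), at a point of cell $(z,y)$ this overestimates $D^z_r$ by at most $4h_r\,\mathrm{col}_m(z,y)$, where
$$\mathrm{col}_m(z,y)=\sum_{j\ne0}H^z(y+jm).$$
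Say that $m$ *resolves* the cell if $\mathrm{col}_m(z,y)\le10b/n$. The error is then at most $40w/n^2$.

Let $\mathcal P$ consist of the first $(n/b)\log_2(2n)$ primes, so that $mb=\widetilde O(n)$ for $m\in\mathcal P$. A nonzero integer of absolute value at most $2n$ has at most $\log_2(2n)$ prime factors. Hence, for every cell, the average of $\mathrm{col}_m(z,y)$ over $\mathcal P$ is at most $5b/n$.

Let $\mathcal U$ be the set of heavy cells not yet resolved. Using one FFT per $z$, compute $\omega(d)=\sum_{(z,y)\in\mathcal U}H^z(y+d)$ for all $d$. Then
$$\sum_{(z,y)\in\mathcal U}\mathrm{col}_m(z,y)=\sum_{j\ne0}\omega(jm)$$
can be evaluated in time $O(1+n/m)$ for each $m\in\mathcal P$. By Markov's inequality, the minimizing prime resolves at least half of $\mathcal U$. We identify the resolved cells by folding each $H^z$ modulo $m$. After $O(\log(Mn))$ repetitions, each costing $\widetilde O(N+Mn)$, all heavy cells are resolved.

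**Putting it all together.** Interpolate the estimated corrections linearly in $\lambda$, and subtract them from $f^z_0$. This gives a function $F^z$ with $O(nR)$ linear pieces such that, on $[0,2w]$,
$$|F^z-f^z|\le\xi:=(40R+2)w/n^2.$$

It remains to turn $F^z$ into a pair. Write $p=p(C^z)$, $q=q(C^z)$ and $f_{\min}=(\lambda q/p-1)_+$. Then $f^z\ge f_{\min}$, with equality for $t\notin(0,2w)$. For $\lambda\in[e^{-2w},1]$, let $\widetilde f$ be the maximum of $f_{\min}$ and the greatest convex minorant of $F^z-\xi$. Elsewhere let $\widetilde f=f_{\min}$.

Since $f^z$ is convex, $f^z-2\xi\le\widetilde f\le f^z$. The function $\widetilde f$ lies above $f_{\min}$ and meets it at both endpoints, so it is convex everywhere. Consequently $p\widetilde f=\sum_\nu(q_\nu\lambda-p_\nu)_+$, with one term per breakpoint, $\sum_\nu p_\nu=p$ and $\sum_\nu q_\nu=q$. The atoms $(p_\nu,q_\nu)$ form a $2\xi$-approximation of $C^z$.

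**Runtime analysis.** Take the least $n$ with $2\xi\le\kappa w$, so that $n=\widetilde O(\kappa^{-1/2})$. The $R$ corrections and the convex hulls cost $\widetilde O(N+Mn)$ in total. This proves Theorem 3.1. ∎

## 4. Multi-Stage Composition Algorithm

Let $k'\le2k$ be the least power of two that is at least $k$. Set
$$J=2\log_2k'+1,\qquad\theta=\frac{\varepsilon_{\rm err}}{8JL},\qquad\tau=\frac{\varepsilon_{\rm err}}{4k},\qquad K_0=\log_2\frac1\zeta-2.$$
In *strict mode*, let $K=K_0+\lceil2L\rceil$ and $g(t)=1$. In *relaxed mode*, let $K=K_0$ and $g(t)=e^t$.

**Layers.** Given a finite pair $A\preceq S$, lay its atoms along $[0,1]$ in order of loss, with lengths equal to their $P$-masses. Let $x_A(u)$ be the loss at position $u$, and call $x_A(1/2)$ the median. For $i\ge1$, put $I_i^-=(2^{-i-1},2^{-i})$ and $I_i^+=1-I_i^-$.

The *layers* of $A$ are its parts over $I^-_1,\dots,I^-_{K_0}$ and $I_1^+,\dots,I_K^+$, with atoms of loss above $L$ removed. Everything else is the *remainder*. The *radius* of a layer is the largest distance from one of its losses to the median. It is at least the width of the layer and, by Lemma 2.2, at most $2L$.

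A *block* $\Gamma$ of $A\otimes B$ is a product of two layers, and its radius $d(\Gamma)$ is the sum of their radii. The *scale* of a layer is the least $r\in\{\zeta,2\zeta,4\zeta,\dots\}$ that is at least its radius. The scale of a block is the larger of its two scales.

The blocks of scale $r$ form two products $A'\otimes B'$ of unions of layers. In one, $A'$ has scale $r$ and $B'$ has scales at most $r$. In the other, $A'$ has scales below $r$ and $B'$ has scale $r$.

**Algorithm 1: $\mathsf{Sparsify}(A)$**

1. Apply Lemma 2.5(2) to each layer, with $\kappa=\theta/128$.
2. Merge the remainder into one atom, and return the union of all the results.

**Algorithm 2: $\mathsf{Multiply}(A,B)$**

1. Merge all outcomes outside the blocks into one atom. Merge all blocks of scale $\zeta$ into another.
2. For each scale $r>\zeta$, set $w=r/K^2$ and $\kappa=\min\{1,\theta K^2/1536\}$. Call an atom *inner* if its loss is more than $2w$ from both extreme losses of its layer, and *outer* otherwise. For each of the two products $A'\otimes B'$ of scale $r$:
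   - Apply $\mathsf{Convolve}$ to $A'_{\rm in}\otimes B'$ and to $A'_{\rm out}\otimes B'_{\rm in}$, using $M=2K^2$ windows of length $w$.
   - Divide the outer atoms of each layer into two *clusters* of width at most $2w$, and compress each cluster by Lemma 2.5(2). Apply $\mathsf{Convolve}$ to each product of a cluster of $A'$ and a cluster of $B'$, using one window of length $2w$.
3. Return the union of all the results.

**Algorithm 3: $\mathsf{TemperedCompose}(A_1,\dots,A_k)$**

1. Pad to $k'$ pairs with trivial pairs ($P=Q$).
2. Cover $(-L,L]$ by cells $(j\tau,(j+1)\tau]$. In each pair, merge the outcomes in each cell, and those in each of the two remaining tails. This step is implicit, since prefix sums of the resulting atoms are queries.
3. In relaxed mode, replace each pair by its dual.
4. Apply $\mathsf{Sparsify}$ to each pair.
5. While more than one pair remains, combine them two at a time with $\mathsf{Multiply}$, and apply $\mathsf{Sparsify}$ to each result.
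6. Return the last pair, or its dual in relaxed mode.

**Theorem 4.1.** *For any probability pairs satisfying (3), $\mathsf{TemperedCompose}$ deterministically returns a finite probability pair $\widetilde S$ with the following guarantees for all $t\in\mathbb R$.*

*(a) In strict mode,*
$$\delta_S(t+\varepsilon_{\rm err})-\delta_{\rm err}\le\delta_{\widetilde S}(t)\le\delta_S(t).$$
*For $\varepsilon_{\rm up}\le1/\varepsilon_{\rm err}$, self-composition takes time $\widetilde O\big((1+\varepsilon_{\rm up})\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}}\big)$.*

*(b) In relaxed mode,*
$$e^{-\varepsilon_{\rm err}}\delta_S(t+\varepsilon_{\rm err})-\delta_{\rm err}\le\delta_{\widetilde S}(t)\le\delta_S(t).$$
*Self-composition takes time $\widetilde O\big(\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}}\big)$.*

*For $k$ different pairs, the running times are multiplied by $k$.*

In particular, strict mode yields the certified privacy bound $\delta_S(t)\le\delta_{\widetilde S}(t-\varepsilon_{\rm err})+\delta_{\rm err}$.

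### 4.1. Analysis

We show that each subroutine loses no more than one tempering, apart from a small additive term. Let $A,B\preceq S$, and let $C$ be either $A\otimes B$ or $A$. In the latter case, the blocks are simply the layers. A threshold set *cuts* a set of outcomes if it contains some of them but not all.

**Lemma 4.2.** *For every threshold set $U$ of $C$,*
$$P_{TC}(U)-P_C(U)\ge\frac\theta{128}\sum_{\Gamma\text{ cut by }U}d(\Gamma)\,p(\Gamma).$$

*Proof.* Generate two independent losses of $A$ as $x_A(u)$ and $x_A(u')$, with $(u,u')$ uniform in $[0,1]^2$. Assign the rectangle $I^+_{i+1}\times I_1^-$ to the layer over $I_i^+$. Assign $I_1^+\times I^-_{i+1}$ to the layer over $I_i^-$. These rectangles are disjoint, and each has area at least one eighth of its layer's $P$-mass.

On a layer's rectangle, the interval $[x_A(u'),x_A(u)]$ contains the median and all losses of the layer. Moreover $u'>\zeta$, so $x_A(u')\ge-L$.

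If $C=A\otimes B$, do the same independently for $B$. In either case, each block $\Gamma$ receives an event of probability at least $p(\Gamma)/64$, and these events are disjoint. On the event of $\Gamma$, the two losses $x,x'$ of $C$ satisfy $x-x'\ge d(\Gamma)$ and $x'\ge-2L$, and $[x',x]$ contains all losses of $\Gamma$. If $U=\{x>s\}$ cuts $\Gamma$, it follows that $x>s\ge x'$. Now apply Lemma 2.4(3). ∎

**Lemma 4.3.** *Take disjoint sets $\Pi$ of outcomes from the blocks of $C$, and replace each by an $\alpha_\Pi$-approximation. Suppose that whenever a block $\Gamma$ meets $\Pi$,*

*(i) $\alpha_\Pi\le\theta\,d(\Gamma)/128$, and*

*(ii) every threshold set that cuts $\Pi$ also cuts $\Gamma$.*

*Then the resulting pair $C'$ satisfies $\delta_{C'}\ge\delta_{TC}$.*

*Proof.* Fix $t$, and let $U$ be a threshold set attaining $\delta_{TC}(t)$. Compare the curve of the replacement of $\Pi$ with $Q_C(U\cap\Pi)-e^tP_C(U\cap\Pi)$.

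If $U$ does not cut $\Pi$, this quantity is $0$ or $q(\Pi)-e^tp(\Pi)$. The curve is at least as large, because total masses are preserved. If $U$ cuts $\Pi$, the curve falls short by at most $\alpha_\Pi p(\Pi)e^t$. Summing, and including the untouched outcomes,
$$\delta_{C'}(t)\ge Q_C(U)-e^t\Big(P_C(U)+\sum_{\Pi\text{ cut}}\alpha_\Pi\,p(\Pi)\Big).$$
Write $p(\Pi)=\sum_\Gamma p(\Pi\cap\Gamma)$. By (i), (ii) and Lemma 4.2, the bracket is at most $P_{TC}(U)$. ∎

**Proposition 4.4.** *Let $\widetilde C$ be the output of $\mathsf{Sparsify}(A)$ or $\mathsf{Multiply}(A,B)$. Then $\widetilde C\preceq C$, and $\delta_{\widetilde C}(t)\ge\delta_{TC}(t)-14\zeta g(t)$ for all $t$.*

*Proof.* Every step moves down in the order, so $\widetilde C\preceq C$. We check the hypotheses of Lemma 4.3, and then account for the merged atoms.

*The approximated sets.* In $\mathsf{Sparsify}$, the sets $\Pi$ are the layers, and both hypotheses are immediate.

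In $\mathsf{Multiply}$, the sets $\Pi$ are the products of clusters and the sets $C^z$ from the calls with $2K^2$ windows. A set $C^z$ has $\alpha_\Pi=\kappa w$. A product of clusters undergoes two compressions and one convolution, so it has $\alpha_\Pi=6\kappa w$. A block of scale $r>\zeta$ has $d(\Gamma)>r/2$, and $6\kappa w\le\theta r/256$. This gives (i).

A product of clusters lies in one block, so it satisfies (ii). Now suppose $\{x>s\}$ cuts some $C^z$. Since $C^z$ has width at most $2w$, each of its outcomes has loss within $2w$ of $s$. One coordinate of that outcome is inner. Moving this coordinate to either extreme of its layer gives outcomes of the same block on both sides of $s$. This gives (ii).

*The merged atoms.* The remainder of $A$ is covered by three sets.

- The part over $(0,2\zeta)$ has $P$-mass $2\zeta$. Its $Q$-mass is at most $2\zeta$, since $e^{x_A(u)}$ is nondecreasing with integral at most $1$.
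- The atoms of loss above $L$ have both masses at most $\zeta$.
- The part over $(1-2^{-K-1},1)$ with loss at most $L$ has $P$-mass at most $2\zeta$. In strict mode, its $Q$-mass is at most $e^L2^{-K-1}\le2\zeta$.

Thus the outcomes outside the blocks have $P$-mass at most $10\zeta$, and in strict mode also $Q$-mass at most $10\zeta$. By Lemma 2.5(1), merging them costs at most $10\zeta g(t)$. The blocks of scale $\zeta$ together have width at most $4\zeta$, so merging them costs at most $4\zeta g(t)$. ∎

**The initial grid.** By Lemma 2.5(1), merging the cells in step 2 does not change a curve at multiples of $\tau$. Merging the two tails costs at most $\zeta$ at any $t$. Curves are nonincreasing, so each new pair $A_i'$ has $\delta_{A_i'}(t)\ge\delta_{A_i}(t+\tau)-\zeta$. By Lemma 2.1, their product $S'\preceq S$ satisfies
$$\delta_{S'}(t)\ge\delta_S(t+\varepsilon_{\rm err}/2)-2k\zeta.\tag{7}$$

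**Putting it all together.** Steps 4 and 5 consist of $J\le4k$ rounds. Round $j$ makes $k_j$ calls to one subroutine, and $\sum_jk_j\le6k$. Let $S_j$ be the product of all pairs present after round $j$.

In strict mode, $S_0=S'$. Inductively $S_j\preceq S_{j-1}\preceq S$, so every input to a subroutine is $\preceq S$. Proposition 4.4 and Lemmas 2.1 and 2.4(1) give
$$\delta_{S_j}(t)\ge\delta_{TS_{j-1}}(t)-14k_j\zeta\,g(t).\tag{8}$$
By Lemma 2.4(2),
$$\delta_{S_j}(t)\ge\delta_{S_{j-1}}(t+\rho)-(14k_j+1)\zeta.$$
Over all rounds, the shift is $J\rho\le\varepsilon_{\rm err}/4+8k\zeta\le\varepsilon_{\rm err}/2$. Including (7), the total shift is at most $\varepsilon_{\rm err}$, and the additive error is at most $(84+4+2)k\zeta\le\delta_{\rm err}$. This proves the inequalities in (a).

In relaxed mode, $S_0=(S')^*$. Condition (3) is symmetric, so the lemmas apply with $S^*$ in place of $S$, and (8) holds with $g(t)=e^t$. By (2), the error $14k_j\zeta e^t$ becomes the constant $14k_j\zeta$ on passing to duals. Lemma 2.4(2) then gives
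$$\delta_{S_j^*}(t)\ge e^{-\rho}\delta_{S^*_{j-1}}(t+\rho)-(14k_j+1)\zeta.$$
Iterating and using (7) proves the inequalities in (b).

**Runtime analysis.** $\mathsf{Sparsify}$ uses $O(K\theta^{-1/2})$ binary searches and outputs $O(K\theta^{-1/2})$ atoms. On an input pair, each search takes $O(\log(L/\tau))$ queries.

$\mathsf{Multiply}$ has $O(\log(L/\zeta))$ scales, and $O(K^2)$ products of clusters per scale. By Theorem 3.1, its running time, including sorting its output, is
$$\widetilde O(K\theta^{-1/2}+K^2\kappa^{-1/2})=\widetilde O(K\theta^{-1/2}+K^2).$$
Here $\theta^{-1/2}=\widetilde O(\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}})$. In relaxed mode, $K=\widetilde O(1)$. In strict mode, $K=\widetilde O(1+\varepsilon_{\rm up})$. The term $K^2$ is absorbed when $\varepsilon_{\rm up}\le1/\varepsilon_{\rm err}$, since then $1+\varepsilon_{\rm up}\le2\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}}$.

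There are $O(k)$ calls in general. For self-composition, each round has at most three distinct calls: one covering only copies of the input, one covering only padding, and one mixed. We store these with multiplicities, so $O(\log k')+1$ calls suffice. This proves Theorem 4.1. ∎

### 4.2. Coupling Approximation

The theorem of Ghazi et al. (2022) gives a coupling, which implies strict accuracy. It uses only the CDF and a truncated mean of each $Y_i$. The restriction on the mechanism can be removed in that setting too.

**Theorem 4.5.** *Assume (3). Given the CDF of each $Y_i$ and its mean conditioned on $(-L,L]$, one can compute a discrete distribution $\widetilde Y$ that has a coupling with*
$$\Pr\big[\,|Y_1+\dots+Y_k-\widetilde Y|>\varepsilon_{\rm err}\big]\le\delta_{\rm err}.$$
*The running time is $\widetilde O(\varepsilon_{\rm up}/\varepsilon_{\rm err})$ for self-composition, and $k$ times this in general.*

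The proof is in Appendix A. For $\varepsilon_{\rm up}>1/\varepsilon_{\rm err}$, this running time is below the expression in Theorem 4.1(a).

## 5. Lower Bounds

The algorithms in this section make queries and then output a function $\widetilde\delta$.

**Theorem 5.1.** *There is an absolute constant $c_0$ with the following property. Let $\ell=\varepsilon_{\rm up}/\lceil\log_2(1/\delta_0)\rceil$. Suppose that $c_0\varepsilon_{\rm err}\le\ell\le1/(c_0\varepsilon_{\rm err})$ and $\delta_{\rm err}\le\varepsilon_{\rm err}^2/(1+\ell)^2$. Then, for every $k$, a self-composition algorithm that succeeds with probability $2/3$ needs*

- *$\Omega\big(\sqrt{\ell(1+\ell)/\varepsilon_{\rm err}}\big)$ queries for strict accuracy, and*
- *$\Omega\big(\sqrt{\ell/\varepsilon_{\rm err}}\big)$ queries for relaxed accuracy.*

*A deterministic algorithm for $k$ different pairs needs $\Omega(k)$ times as many.*

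*Proof.* Let $\sigma=\varepsilon_{\rm err}/(1+\ell)$. Put $\eta=\sigma$ in the strict case and $\eta=\varepsilon_{\rm err}$ in the relaxed case. Let $n=\lfloor c\sqrt{\ell/\eta}\rfloor$ for a small constant $c$, and let $w=\ell/n$. If $c_0$ is large in terms of $c$, then $n\ge1$ and $2\varepsilon_{\rm err}\le w\le1$.

**The instances.** For $v\in\{0,1\}^n$, place an atom of $Q$-mass $1/(2n)$ at each loss $y_j=(j-\frac12)w$, for $1\le j\le n$. If $v_j=1$, split this atom between $y_j\pm w/4$, preserving both masses. Then *complete* the pair: for each atom $(p,q)$ add the atom $(q,p)$, and put the remaining mass at loss $0$. Call the resulting probability pair $B_v$.

A query to $B_v$ depends on at most one bit of $v$. The value $\delta_{B_v}(y_j)$ depends only on $v_j$. Splitting sends a fraction $1/(1+e^{-w/4})\ge1/2$ of the atom's $Q$-mass upward, so it raises this value by at least
$$\frac{1-e^{-w/4}}{4n}\ge\frac{\ell}{32n^2}\ge\frac{\eta}{32c^2}=:\Delta.$$

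Let $A_i$ run $B_{v^{(i)}}$ with probability $\sigma/k$, and output a fixed new symbol otherwise. At least $m$ of the $k$ pairs are active with probability at most $\sigma^m\le2^{-m}$. Each active pair has loss at most $\ell$ in absolute value, so (3) holds.

**What the output reveals.** Let $\bar\delta$ be the average of the $k$ curves $\delta_{B_{v^{(i)}}}$. Let $\sigma'=\sigma(1-\sigma/k)^{k-1}\ge\sigma/2$. Conditioning on the active set gives
$$0\le\delta_S(t)-\sigma'\bar\delta(t)\le\sigma^2\qquad(t\ge0).$$
The slope of $\delta_{B_v}$ has magnitude $\sum_{x>t}Q(x)e^{t-x}$. Every unit interval of positive losses has $Q$-mass $O(1/(1+\ell))$. Hence $\bar\delta$ is $O(1/(1+\ell))$-Lipschitz on $[0,\infty)$.

Since $\delta_{\rm err}\le\sigma^2$, a correct output satisfies $|\widetilde\delta(y_j)/\sigma'-\bar\delta(y_j)|=O(\eta)$ in both cases. For small enough $c$, this error is below $\Delta/4$.

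**Counting queries.** For self-composition, a correct output determines all of $v$. If $v$ is uniform, fewer than $n$ queries therefore give success probability at most $1/2$.

For different pairs, run a deterministic algorithm with all $v^{(i)}=0$. If it makes fewer than $kn/2$ queries, then for some $j$ it reads fewer than $k/2$ of the bits $v_j^{(i)}$. Setting the unread ones to $1$ raises $\bar\delta(y_j)$ by at least $\Delta/2$ and leaves the output unchanged. So the output is wrong on one of the two inputs. ∎

For strict accuracy and large $\varepsilon_{\rm up}$, there is a further obstacle. The $(\max,+)$-convolution of two sequences $a,b$ has entries $\max_{i+j=z}(a_i+b_j)$; see Fischer et al. (2026) for background.

**Proposition 5.2.** *The $(\max,+)$-convolution of $a,b\in\{0,\dots,M\}^M$ can be read from $O(M\log M)$ values of a strictly accurate curve for two explicit pairs with $O(M)$ atoms. The parameters are $\varepsilon_{\rm up}=1/\varepsilon_{\rm err}=O(M\log M)$ and $\delta_{\rm err}=1/(200M^3)$.*

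The proof is in Appendix B. A bounded-precision accountant with running time $\widetilde O(\varepsilon_{\rm up}^{\gamma}\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}})$ would thus solve this problem in time $\widetilde O(M^{1+\gamma})$. Our exponent $\gamma=1$ corresponds to quadratic time. Matching Theorem 5.1 would give $\widetilde O(M^{3/2})$, which to our knowledge is not known.

## 6. Conclusions and Discussion

In the usual regime, where $\varepsilon_{\rm up}$ is polylogarithmic and $\delta_{\rm err}$ is polynomially small, self-composition of an arbitrary mechanism has complexity $\sqrt{\varepsilon_{\rm up}/\varepsilon_{\rm err}}$ up to logarithmic factors. Deterministic heterogeneous composition costs $k$ times as much. With relaxed accuracy, this remains true for $\varepsilon_{\rm up}$ up to about $1/\varepsilon_{\rm err}$.

Two polynomial gaps remain. One is the factor $\sqrt{1+\varepsilon_{\rm up}}$ for strict accuracy. The other is whether randomization helps for heterogeneous composition.

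We have not optimized constants or logarithmic factors. For constant $\varepsilon_{\rm err}$ and mechanisms in the class of Ghazi et al., their algorithm may well be faster. We have also not implemented our algorithms or analyzed their floating-point error.

## A. Proof of Theorem 4.5

Below, $c$ is a sufficiently small absolute constant.

**Bounding the variance.** Let $Y_i'$ be $Y_i$ conditioned on $(-L,L]$, and let $\mu_i$ be its mean. By Lemma 2.2, there is a coupling under which $Y_i'=Y_i$ for all $i$ and $|\sum Y_i|\le L$, except with probability $4k\zeta\le\delta_{\rm err}/25$.

Let $D$ be the difference of two independent copies of $\sum Y_i'$, and let $V=\mathbb ED^2$. Then $\Pr[|D|>2L]\le2/25$ and $\mathbb ED^4\le3V^2+4L^2V$. If $V>16L^2$, the Paley–Zygmund inequality gives $\Pr[D^2>V/4]\ge9/52$, a contradiction. Hence $\sum_i\operatorname{Var}Y_i'\le8L^2$.

**Discretizing.** Let $\vartheta=c\,\varepsilon_{\rm err}/(L\log(2/\delta_{\rm err}))$ and $h=\vartheta L/\sqrt k$. Round $Y_i'-\mu_i$ up to the grid $\{0\}\cup\{\pm h(1+\vartheta)^j:j\ge0\}$. The rounding error satisfies
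$$0\le\xi_i\le h+\vartheta|Y_i'-\mu_i|\le3\vartheta L,\qquad\sum_i\mathbb E\xi_i^2\le18\vartheta^2L^2.$$
The variable $\widehat Y_i=Y_i'+\xi_i-\mathbb E\xi_i$ has $O(\vartheta^{-1}\log(2k))$ atoms. Its law can be computed from the CDF and $\mu_i$. By Bernstein's inequality, $|\sum\widehat Y_i-\sum Y_i'|\le\varepsilon_{\rm err}/4$ except with probability $\delta_{\rm err}/4$.

Add to $\sum\widehat Y_i$ an independent centered Gaussian of standard deviation $s=c\,\varepsilon_{\rm err}/\sqrt{\log(2/\delta_{\rm err})}$. Reduce the result modulo $4L$ into $(-2L,2L]$, and call it $W$. Then $|W-\sum Y_i|\le\varepsilon_{\rm err}/2$ except with probability $0.54\,\delta_{\rm err}$.

**Computing the law of $W$.** At frequency $\omega_j=\pi j/(2L)$, the characteristic function of $W$ is $e^{-s^2\omega_j^2/2}\prod_i\mathbb Ee^{\mathrm i\omega_j\widehat Y_i}$. Choose a power of two $n=\widetilde O(L/\varepsilon_{\rm err})$ such that $4L/n\le\varepsilon_{\rm err}$ and the Gaussian factors with $|j|\ge n/2$ sum to at most $\delta_{\rm err}/10$.

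Write each atom of $\widehat Y_i$ as a multiple of $4L/n$ plus an offset $y$ with $|y|\le2L/n$. For $|j|<n/2$ we have $|\omega_jy|\le\pi/2$. Expand $e^{\mathrm i\omega_jy}$ to $O(\log(kn/\delta_{\rm err}))$ Taylor terms. One FFT per term then gives all the values $\mathbb Ee^{\mathrm i\omega_j\widehat Y_i}$ to within $\delta_{\rm err}/(20kn)$. Multiply these over $i$, or take $k$th powers for self-composition.

The Fourier coefficients of $W$ are now known to total error $\delta_{\rm err}/5$, and hence so is its density in $L^1$. One more FFT integrates the approximate density over $n$ equal cells. Take real parts, replace negative values by zero, and normalize. The result is within total variation distance $\delta_{\rm err}/5$ of the true cell probabilities.

Placing these masses at the cell centers gives $\widetilde Y$. The work per distinct input is $\widetilde O(L/\varepsilon_{\rm err})$. ∎

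## B. Proof of Proposition 5.2

Let $\Lambda=3\log M+7$. Give $A$ an atom of $Q$-mass $1/(2M)$ at each loss $\Lambda(M+i)+a_i/M$, for $1\le i\le M$, and complete it as in Section 5. Define $B$ from $b$ in the same way. Take $\varepsilon_{\rm up}=4M\Lambda+2$, so that (3) holds and $\varepsilon_{\rm err}=1/\varepsilon_{\rm up}\le1/(4M)$.

Let $2\le z\le2M$, $s\in[-1,3]$ and $t=\Lambda(2M+z)+s$. Only sums of two positive losses with $i+j\ge z$ can exceed $t$. Therefore
$$4M^2\delta_{A\otimes B}(t)-\#\{(i,j):i+j>z\}=\sum_{i+j=z}\big(1-e^{s-(a_i+b_j)/M}\big)_+-E,$$
where $0\le E\le M^2e^{3-\Lambda}\le1/(50M)$.

Let $m\in[0,2M]$ be an integer, and suppose $s$ is within $\varepsilon_{\rm err}$ of $(m-\frac12)/M$. The sum is at least $1/(8M)$ if $\max_{i+j=z}(a_i+b_j)\ge m$, and is zero otherwise. Since $4M^2\delta_{\rm err}=1/(50M)$, one value of $\widetilde\delta$ distinguishes the two cases. A binary search over $m$ for each $z$ recovers the convolution. ∎
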